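\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\gitq}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
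\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rSpec}{\underline{Spec}}
\DeclareMathOperator{\rProj}{\underline{Proj}}

\title{Relative non-reductive GIT via equivariant cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamilton, Hoskins and Jackson on
quotients of affine morphisms by graded non-reductive groups, including its
Hilbert--Mumford criterion. Locally over the quotient of the base, we construct
a closed subscheme that is invariant under a Levi subgroup and meets each orbit
of the unipotent radical exactly once. The theorem then follows from King's
reductive theory for this subscheme. The construction treats the whole unipotent
radical in one step, allows positive-dimensional stabilisers and non-reduced
schemes, and applies to both internal and external gradings.
\end{abstract}

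\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli problems for filtered objects, such as sheaves of a fixed
Harder--Narasimhan type, lead to actions of groups $G = U \rtimes R$ with a
non-trivial unipotent radical $U$. The basic theorems of Geometric Invariant
Theory (GIT) fail for such groups in general. Hamilton, Hoskins and Jackson
\cite{HHJ} showed that they hold for an action on an affine morphism
$X \to Z$, provided that a multiplicative group contracts $U$ to the identity
and $X$ onto $Z$, and that the $U$-stabilisers do not jump. The purpose of this
paper is to give a simpler proof of their theorem. Its basis is that, locally,
the quotient of $X$ by $U$ can be found \emph{inside} $X$, as an $R$-invariant
closed subscheme.

\subsection{Overview of the main results}

Let $G = U \rtimes R$ be a linear algebraic group with unipotent radical $U$
over an algebraically closed field $k$ of characteristic zero, and let
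$\varphi \colon G \to R$ be the projection. Gradings, the open set
$Z^\circ \subseteq Z$ and the (semi)stable loci are defined in
\S\ref{sec prelim}; for the meaning of stability when $U$ does not act freely,
see Remark \ref{rmk stable}. The result to be proved is the following.

\begin{theorem}[Internally graded quotients, {\cite[Theorem 1.2]{HHJ}}]
\label{thm main}
Consider an internally graded equivariant action of $\varphi$ on an affine
morphism $f \colon X \to Z$. Let $q \colon Z' \to W$ be a good $R$-quotient of
an open set $Z' \subseteq Z^\circ$, and let $\rho$ be a character of $G$. Put
$X' := f^{-1}(Z')$ and $h := q \circ f \colon X' \to W$, and let
\[ \cC := \bigoplus_{n \geq 0} (h_*\cO_{X'})^G_{\rho^n} \]
be the sheaf of semi-invariants. Then the loci
$X^s(f;q,\rho) \subseteq X^{ss}(f;q,\rho)$ are open in $X$, and the following
statements hold.
\begin{enumerate}[(i)]
\item The $\cO_W$-algebra $\cC$ is finitely generated. The inclusions of
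semi-invariants induce a good $G$-quotient
\[ p \colon X^{ss}(f;q,\rho) \to X \gitq^f_{q,\rho}\, G := \rProj_W \cC, \]
which restricts to a geometric quotient of $X^s(f;q,\rho)$.
\item A point $x \in X'$ is semistable (resp.\ stable) if and only if
$\langle \rho,\lambda \rangle \geq 0$ (resp.\ $>0$) for every one-parameter
subgroup $\lambda$ of $G$ such that $\lim_{t \to 0} \lambda(t) x$ exists in
$X'$.
\item We have $\rSpec_W (h_*\cO_{X'})^G = W$, and $X \gitq^f_{q,\rho}\, G$ is
projective over $W$.
\item The points of $X \gitq^f_{q,\rho}\, G$ correspond bijectively to the
closed orbits in $X^{ss}(f;q,\rho)$, and also to the S-equivalence classes of
semistable orbits. A semistable orbit $Gx$ is closed in $X^{ss}(f;q,\rho)$ if
and only if it contains every limit $\lim_{t \to 0} \lambda(t) x$ along a
one-parameter subgroup of $G$ that exists in $X^{ss}(f;q,\rho)$.
\end{enumerate}
\end{theorem}

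We deduce this from the next result, which contains everything we need to know
about $U$.

\begin{theorem}[Equivariant cross-sections, \S\ref{sec section}]
\label{thm section}
Consider a graded equivariant action of $\varphi$ on a morphism
$f \colon X \to Z$ of affine schemes, with $Z = Z^\circ$. Then there is an
$R$-invariant closed subscheme $S \subseteq X$ such that restriction of
functions $\cO(X)^U \to \cO(S)$ is an isomorphism. The fibres of the resulting
retraction $\pi \colon X \to S$ are the $U$-orbits.
\end{theorem}

The equations of $S$ are found by equivariantly splitting one surjective linear
map. The vector fields along the orbits that are dual to these equations commute
with each other, even when $U$ is not abelian, and the grading makes them
locally nilpotent. Taylor's formula then identifies $\cO(X)^U$ with $\cO(S)$.
Once $S$ is available, the actions of $G$ on $X$ and of $R$ on $S$ have the same
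semi-invariants and the same orbit space, and their limits along one-parameter
subgroups correspond. Theorem \ref{thm main} is then read off from reductive
GIT on $S$.

Only part (iii) uses that the grading is internal, so we also recover the
companion result for external gradings.

\begin{theorem}[Externally graded quotients, {\cite[Theorem 1.3]{HHJ}}]
\label{thm external}
If the grading in Theorem \ref{thm main} is instead external, then the
(semi)stable loci are open and (i), (ii) and (iv) still hold. The quotient
$X \gitq^f_{q,\rho}\, G$ is projective over $\rSpec_W (h_*\cO_{X'})^G$, which is
affine over $W$.

Moreover, let $\widetilde G := G \rtimes \Gm$ act on
$\widetilde f \colon \widetilde X := X \times \Aff^1 \to Z$, where it scales
$\Aff^1$ through $\Gm$, and let $\widetilde\rho := (\rho,m)$ with $m \gg 0$.
Then $X \gitq^f_{q,\rho}\, G$ is an open subscheme of the projective $W$-scheme
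$\widetilde X \gitq^{\widetilde f}_{q,\widetilde\rho}\, \widetilde G$, with
complement $X \gitq^f_{q,\widetilde\rho}\, \widetilde G$.
\end{theorem}

\subsection{Relation with other works}

The use of a grading to produce slices in non-reductive GIT is due to
B\'erczi, Doran, Hawes and Kirwan \cite{BDHK16,BDHK18}. Earlier criteria for a
ring to be a polynomial ring over its unipotent invariants were given by Greuel
and Pfister \cite{GP}. The formulation of the stabiliser assumption through the
cokernel of the infinitesimal action is due to Qiao \cite{Qiao}.

We know of two proofs of Theorem \ref{thm main}. The original one
\cite[\S\S4--5]{HHJ} builds $X/U$ in stages. It first treats $\Ga$, and then
free actions by induction along a normal series. Abelian groups with
stabilisers are handled by choosing complementary subgroups over the charts of
a Grassmannian, and the general case by a second induction. The
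Hilbert--Mumford criterion needs a further lemma, credited there to Vernet,
which lifts limits from $X/U$ to $X$ by correcting a non-equivariant slice with
a $U$-valued cocycle \cite[Lemma 5.2]{HHJ}. In our proof a single construction
replaces these four stages. No subgroup or quotient of $U$ appears, and there is
no cocycle because the cross-section is equivariant from the start.

The second proof is due to Cooper and Modin \cite[Theorem 1.4]{CM}, building on
\cite{Modin}. It uses rigidification of algebraic stacks, the affineness
theorems of Drinfeld and Richarz for attractors in algebraic spaces, the local
structure theorem of Alper, Hall and Rydh, and a lifting result for maps from
$[\Aff^1/\Gm]$ along a gerbe. We need none of these. On the other hand, their
results cover stacks and positive characteristic, and our method does not. Both
earlier proofs rely on classical reductive GIT, and this (Theorem
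\ref{thm King}) is the only substantial result that we quote. Proofs of the
Hilbert--Mumford criterion in the projective setting, by Jackson and by
Wiaterek, are reported in \cite[\S5.1]{HHJ}; we have not compared our argument
with these.

The individual ingredients of Theorem \ref{thm section} are classical. Choosing
transverse equations by an equivariant splitting is the first step in Luna's
slice theorem \cite{Luna}. Normalising a frame of an involutive distribution so
that it commutes is a standard step in the proof of the Frobenius theorem
\cite[Chapter 19]{Lee}. Our use of Taylor's formula is the several-variable form
of the slice theorem for locally nilpotent derivations \cite[Chapter 1]{Fre}.
The model for the statement is Kostant's cross-section \cite{Kostant} and its
extension to Slodowy slices, where a contracting $\Gm$-action also turns
transversality into a global product decomposition \cite[Lemma 2.1]{GG}. Our
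contribution is to combine these ideas in the setting of Theorem
\ref{thm main}.

\subsection*{Conventions}
Schemes are separated and of finite type over $k$, and may be non-reduced.
Points are closed points. Reductive groups may be disconnected. A one-parameter
subgroup (1-PS) is a non-trivial homomorphism from $\Gm$, and
$\rho(\lambda(t)) = t^{\langle \rho,\lambda\rangle}$. A function $\sigma$ is a
semi-invariant of weight $\rho^n$ if $\sigma(gx) = \rho(g)^n \sigma(x)$.

\section{Preliminaries on graded actions and their quotients}\label{sec prelim}

In this section we recall the setting of \cite{HHJ}: the hypotheses on the
action in \S\ref{subsec graded}, and the (semi)stable loci in
\S\ref{subsec loci}. The results we use from reductive GIT are stated in
\S\ref{subsec King}.

\subsection{Graded equivariant actions}\label{subsec graded}

An \emph{equivariant action} of $\varphi$ on an affine morphism
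$f \colon X = \rSpec_Z \cA \to Z$ consists of a $G$-action on $X$ and an
$R$-action on $Z$ that $f$ intertwines through $\varphi$. Write
$\fu := \Lie U$.

\begin{definition}[Gradings, {\cite[\S\S2.4 and 4.2]{HHJ}}]
The action is \emph{graded} if we are given
\begin{enumerate}[(a)]
\item an action of $\Gm$ on $G$ by automorphisms, which fixes $R$ pointwise and
has strictly positive weights on $\fu$; and
\item an extension of the action on $X$ to $G \rtimes \Gm$, with $\Gm$ acting
over $Z$, such that $\cA = \bigoplus_{d \geq 0} \cA_d$ and $\cA_0 = \cO_Z$.
\end{enumerate}
Here a function $a$ has degree $d$ if $a(tx) = t^d a(x)$, which is opposite to
the sign convention in \cite{HHJ}. The grading is \emph{internal} if both
$\Gm$-actions come from a central subgroup $\Gm \subseteq R$. It is called
\emph{external} when this is not required.
\end{definition}

We identify $Z$ with the fixed locus of $\Gm$ in $X$, so that
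$f(x) = \lim_{t \to 0} tx$. The stabiliser assumption concerns the cokernel of
the infinitesimal action,
\[ \cQ := \operatorname{coker}(\Omega_X \to \fu^* \otimes \cO_X), \]
whose fibre at $x$ is dual to $\Lie \Stab_U(x)$.

\begin{definition}[The locus $Z^\circ$, {\cite[\S4.3]{HHJ}}]
Let $\cQ_{(i)}$ be the analogous cokernel for the sum of the $i$ highest weight
spaces of $\fu$, and let $\cQ_i$ be the kernel of the surjection
$\cQ_{(i)} \to \cQ_{(i-1)}$. Then $Z^\circ$ is the set of $z \in Z$ having a
neighbourhood in $X$ on which every $\cQ_i$ is free.
\end{definition}

We only use the following consequence of this definition.

\begin{lemma}\label{lem free}
The sheaf $\cQ$ is locally free on $f^{-1}(Z^\circ)$.
\end{lemma}
\begin{proof}
As an iterated extension of the $\cQ_i$, it is free near each point of
$Z^\circ$. The locus where it is not locally free is closed and
$\Gm$-invariant, so if this locus contains $x$, it also contains $f(x)$.
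\end{proof}

\subsection{Quotients and (semi)stable loci}\label{subsec loci}

A \emph{good quotient} of a $G$-scheme $Y$ is an affine, surjective, invariant
morphism $p \colon Y \to Y_0$ with $\cO_{Y_0} = (p_*\cO_Y)^G$, which sends
closed invariant subsets to closed subsets, and disjoint closed invariant
subsets to disjoint subsets. It follows that each fibre contains exactly one
closed orbit, and that two orbits lie in the same fibre if and only if they are
\emph{S-equivalent}, meaning that their closures meet. The quotient is
\emph{geometric} if each fibre is a single orbit.

\begin{definition}[(Semi)stability]\label{def stable}
In the notation of Theorem \ref{thm main}, a point $x \in X'$ lies in
$X^{ss}(f;q,\rho)$ if $\sigma(x) \neq 0$ for some $\sigma \in \cC_n(W_0)$, where
$n>0$ and $W_0 \subseteq W$ is an open neighbourhood of $h(x)$. It lies in
$X^s(f;q,\rho)$ if, in addition, $\Stab_G(x)/\Stab_U(x)$ is finite and $\sigma$
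can be chosen so that all orbits in its non-vanishing locus
$h^{-1}(W_0)_\sigma$ are closed there.
\end{definition}

In \cite[\S2.6]{HHJ} this is phrased using the open subsets of $Z'$ that contain
the $R$-orbit closure of each of their points. Since $q$ is a good quotient,
these are exactly the sets $q^{-1}(W_0)$.

\begin{remark}[Stability when $U$ does not act freely]\label{rmk stable}
The definition in \cite[\S2.6]{HHJ} asks for $\Stab_G(x)$ itself to be finite.
This agrees with ours when $U$ acts freely. In general it is the locus above,
also used in \cite{CM}, that the Hilbert--Mumford criterion describes. For
instance, let $\Ga \rtimes \Gm$ scale $\Aff^1$ through $\Gm$, with
$\rho = \varphi$. The non-zero points satisfy the strict inequalities in Theorem
\ref{thm main}(ii), but have stabiliser $\Ga$.

Our results cover the narrower definition as well. It gives the intersection of
$X^s(f;q,\rho)$ with $\{x \in X' : \Stab_U(x) = \{e\}\}$. The latter set is
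$G$-invariant, and is open and closed in $X'$ by Lemma \ref{lem free}. Hence the
geometric quotient of $X^s(f;q,\rho)$ restricts to a geometric quotient of this
intersection.
\end{remark}

\subsection{Twisted affine quotients by reductive groups}\label{subsec King}

Let the reductive group $R$ act on an affine scheme $S$, let $\rho$ be a
character of $R$, and put $C := \bigoplus_{n \geq 0} \cO(S)^R_{\rho^n}$. Let
$S^{ss}$ be the union of the sets $S_\sigma$ with $\sigma \in C_n$ and $n > 0$.
Let $S^s$ be the set of points with finite stabiliser that lie in some such
$S_\sigma$ in which all orbits are closed.

\begin{theorem}[Mumford, Kempf, King]\label{thm King}\
\begin{enumerate}[(a)]
\item The $k$-algebra $C$ is finitely generated, and $S^{ss} \to \Proj C$ is a
good quotient. The set $S^s$ is the preimage of an open subset, over which this
quotient is geometric.
\item A point $y$ lies in $S^{ss}$ (resp.\ $S^s$) if and only if
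$\langle \rho,\mu \rangle \geq 0$ (resp.\ $>0$) for every 1-PS $\mu$ of $R$ such
that $\lim_{t \to 0} \mu(t) y$ exists in $S$.
\item The orbit of $y \in S^{ss}$ is closed in $S^{ss}$ if and only if it
contains every limit $\lim_{t \to 0} \mu(t) y$ along a 1-PS of $R$ that exists
in $S^{ss}$.
\end{enumerate}
\end{theorem}

For (a) see \cite[Theorems 1.1 and 1.10]{MFK} and \cite[\S2]{King}. Parts (b)
and (c) are \cite[Propositions 2.5 and 2.6]{King}, which rest on
\cite[Theorem 1.4]{Kempf}. King works with a vector space. The general case
follows by embedding $S$ as a closed invariant subscheme of a faithful
representation of $R$, to which semi-invariants extend by linear reductivity;
see also \cite{GHH}.

\section{Cross-sections for graded unipotent actions}\label{sec section}

In this section we prove Theorem \ref{thm section}. We choose the equations of
the cross-section in \S\ref{subsec equations}, and show in
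\S\ref{subsec coordinates} that they are coordinates along the orbits.

Throughout, $X = \Spec A$ and $Z = Z^\circ = \Spec A_0$, and we write
$A_+ := \bigoplus_{d>0} A_d$. An element of $\fu$ of weight $w$ acts on $A$ as a
derivation that lowers degrees by $w$. We give the dual of this weight space
degree $w$, so that $\fu^* \otimes A$ lives in strictly positive degrees. The
derivation
\[ \partial \colon A \to \fu^* \otimes A = \Hom_k(\fu,A), \qquad
   (\partial a)(\xi) := \xi(a) \]
then preserves degrees, and is $R$-equivariant and $A_0$-linear. Its kernel is
$A^U$, as $U$ is connected and $k$ has characteristic zero.

Let $M \subseteq \fu^* \otimes A$ be the $A$-submodule generated by
$\partial A$. The quotient $(\fu^* \otimes A)/M = \cQ(X)$ is projective by Lemma
\ref{lem free}. Therefore
\begin{equation}\label{eq summand}
M \text{ is a direct summand of the free $A$-module } \fu^* \otimes A.
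\end{equation}

\subsection{Equations via an equivariant splitting}\label{subsec equations}

\begin{lemma}\label{lem V}
There is an $R$-invariant graded $A_0$-submodule $V \subseteq A_+$, finitely
generated and projective over $A_0$, such that the map
\[ A \otimes_{A_0} V \to M, \qquad a \otimes v \mapsto a\,\partial v \]
is an isomorphism.
\end{lemma}
\begin{proof}
By \eqref{eq summand}, the $A_0$-module $\overline M := M/A_+M$ is finitely
generated and projective. The $A_0$-linear map $A \to \overline M$ induced by
$\partial$ is surjective, because $a\,\partial b \equiv \partial(a_0 b)$ modulo
$A_+M$, where $a_0$ is the degree zero part of $a$. Hence
\[ \Hom_{A_0}(\overline M, A) \to \Hom_{A_0}(\overline M,\overline M) \]
is surjective. Both sides are rational representations of $R \times \Gm$, since
they embed in $\Hom_k(E,A)$ and $\Hom_k(E,\overline M)$ for a finite-dimensional
subrepresentation $E$ generating $\overline M$. As $R \times \Gm$ is linearly
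reductive, the identity of $\overline M$ lifts to an equivariant map
$\overline M \to A$. Let $V \cong \overline M$ be its image. It lies in $A_+$
because $M$ lives in positive degrees.

The graded map $A \otimes_{A_0} V \to M$ is an isomorphism modulo $A_+$, so it
is surjective by the graded Nakayama lemma. It splits because $M$ is projective.
Its kernel $K$ thus satisfies $K = A_+K$, and so $K = 0$ by the same lemma.
\end{proof}

\subsection{Coordinates along the orbits}\label{subsec coordinates}

The next lemma makes no use of the $R$-action.

\begin{lemma}\label{lem coordinates}
Suppose that $s_1,\dots,s_\ell \in A_+$ are homogeneous and that
$\partial s_1,\dots,\partial s_\ell$ is an $A$-basis of $M$. Then $A$ is a
polynomial ring over $A^U$ in $s_1,\dots,s_\ell$, and the fibres of
$X \to \Spec A^U$ are the $U$-orbits.
\end{lemma}
\begin{proof}
Define derivations $D_1,\dots,D_\ell$ of $A$ by
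\begin{equation}\label{eq D}
\partial a = \sum_i D_i(a)\,\partial s_i .
\end{equation}
Then $D_i(s_j) = \delta_{ij}$ and $\bigcap_i \ker D_i = A^U$. Moreover, $D_i$
lowers degrees by $\deg s_i > 0$.

We claim that the $D_i$ commute. Let $L \subseteq \Der_k(A)$ be the $A$-span of
the image of $\fu$. It is closed under brackets, since
\[ [a\xi, b\eta] = ab\,[\xi,\eta] + a\,\xi(b)\,\eta - b\,\eta(a)\,\xi . \]
Each $D_i$ lies in $L$, because by \eqref{eq summand} the $i$th coordinate
$M \to A$ extends to an $A$-linear form on $\fu^* \otimes A$. Evaluating
\eqref{eq D} on $\xi \in \fu$ gives $\xi = \sum_i \xi(s_i) D_i$, and so
$D = \sum_i D(s_i) D_i$ for every $D \in L$. Now $[D_i,D_j]$ lies in $L$ and
kills $s_1,\dots,s_\ell$, so it is zero.

For homogeneous $a \in A$, consider the sum
\[ P(a) := \sum_{\alpha \in \mathbb Z_{\geq 0}^\ell}
   \frac{(-s)^\alpha}{\alpha!}\, D^\alpha a \]
in multi-index notation. It is finite because the $D_i$ lower degrees. As they
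commute, the sum for $D_i P(a)$ telescopes to zero, so $P(a) \in A^U$. The term
with $\alpha = 0$ is $a$, and in every other term $D^\alpha a$ has smaller
degree than $a$. By induction on the degree, $A = A^U[s_1,\dots,s_\ell]$. If
there were a non-trivial relation $\sum_\alpha c_\alpha s^\alpha = 0$ over
$A^U$, we could choose $c_\beta \neq 0$ with $|\beta|$ maximal and apply
$D^\beta$ to get $\beta!\,c_\beta = 0$. Thus the $s_i$ are algebraically
independent over $A^U$.

Each fibre $F$ of $X \to \Spec A^U$ is therefore a $U$-invariant affine space
with coordinates $s_i$. For $x \in F$, the components of the differential at $e$
of the orbit map $U \to F$ are, up to sign, the linear forms
$(\partial s_i)(x) \in \fu^*$. These are linearly independent by
\eqref{eq summand}, so the differential is surjective. Hence every orbit in $F$
is open, and as $F$ is connected it is a single orbit.
\end{proof}

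\begin{proof}[Proof of Theorem \ref{thm section}]
Take $V$ as in Lemma \ref{lem V} and let $S := \Spec A/AV$, which is an
$R$-invariant closed subscheme of $X$. We must show that $A^U \to A/AV$ is an
isomorphism and that the fibres of $X \to \Spec A^U$ are the $U$-orbits. Neither
assertion involves $R$, and both are local on $Z$, since $\partial$ is
$A_0$-linear. After inverting an element of $A_0$, we may thus assume that $V$
has a homogeneous basis $s_1,\dots,s_\ell$. Then $AV = (s_1,\dots,s_\ell)$ and
the $\partial s_i$ form a basis of $M$, so both assertions follow from Lemma
\ref{lem coordinates}.
\end{proof}

\begin{example}[The Heisenberg group]
Let $A = k[x,y,z]$, with the variables in degrees $1,1,2$, and let $\fu$ be
spanned by $\xi_1 = \partial_x$, $\xi_2 = \partial_y + x\partial_z$ and
$\xi_3 = \partial_z = [\xi_1,\xi_2]$. For $(s_1,s_2,s_3) = (x,y,z)$, the
commuting derivations are $\xi_1$, $\xi_2 - x\xi_3$ and $\xi_3$. Allowing
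coefficients in $A$ is what removes the need to filter $U$.
\end{example}

\begin{remark}[Cross-sections need not exist globally]
Let $X$ be the total space of $\cO(1)^{\oplus 2}$ over $Z = \mathbb P^1$. Let
$U = \Ga$ translate along a nowhere vanishing section, and let $R = \Gm$ scale
the fibres. An $R$-invariant cross-section would split the surjection
$\cO(1)^{\oplus 2} \to \cO(2)$, which is impossible. This causes no difficulty
below: the quotient is defined globally by $\cC$, and cross-sections are only
used to check its properties.
\end{remark}

\section{Relative GIT via cross-sections}\label{sec quotients}

In this section we deduce Theorems \ref{thm main} and \ref{thm external}. The
statements they share are proved in \S\ref{subsec reduction}, and the remaining
ones in \S\ref{subsec internal} and \S\ref{subsec external}.

\subsection{Reduction to the Levi subgroup}\label{subsec reduction}

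\begin{proposition}\label{prop reduction}
In the setting of Theorem \ref{thm main}, with the grading either internal or
external, the (semi)stable loci are open and statements (i), (ii) and (iv) hold.
\end{proposition}
\begin{proof}
The morphism $h \colon X' \to W$ is affine and $G$-invariant. The closure in
$X'$ of an orbit, and so any limit along a 1-PS, lies in the same fibre of $h$
as the orbit. All the assertions are therefore local on $W$, and we may assume
that $W$, $Z = Z'$ and $X = X' = \Spec A$ are affine. Taking semi-invariants
commutes with inverting an invariant function, so $\cC$ is the sheaf associated
to $C := \bigoplus_{n \geq 0} A^G_{\rho^n}$. In Definition \ref{def stable} we
may then take $W_0 = W$: shrink $W_0$ to a principal open set $W_c$ and multiply
$\sigma$ by a large power of $c$. We abbreviate the (semi)stable loci to
$X^{ss}$ and $X^s$.

Let $\pi \colon X \to S \subseteq X$ be the retraction of Theorem
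\ref{thm section}. The isomorphism $A^U \cong \cO(S)$ is $R$-equivariant, so for
$g \in G$ and $x \in X$ we have
\begin{equation}\label{eq pi}
\pi(gx) = \varphi(g)\pi(x) \qquad \text{and} \qquad \pi(x) \in Ux.
\end{equation}
We use $\pi$ to transfer Theorem \ref{thm King} from $S$ to $X$.

\smallskip\noindent\emph{Semi-invariants.}
The character $\rho$ is trivial on the unipotent group $U$, so
\[ A^G_{\rho^n} = (A^U)^R_{\rho^n} = \pi^*\bigl(\cO(S)^R_{\rho^n}\bigr). \]
Thus $C$ is the algebra of Theorem \ref{thm King}, and in particular is finitely
generated. It also follows that $X^{ss} = \pi^{-1}(S^{ss})$, and that $p$ is the
composite $X^{ss} \to S^{ss} \to \Proj C$. Hence $p$ is affine, surjective and
invariant. For $\sigma \in C_n$ with $n>0$ we have
$\cO(X_\sigma)^G = ((A^U)_\sigma)^R = \cO(S_\sigma)^R$, so
$(p_*\cO_{X^{ss}})^G = \cO_{\Proj C}$.

\smallskip\noindent\emph{Orbits.}
By \eqref{eq pi}, the maps $F \mapsto \pi(F) = F \cap S$ and
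$T \mapsto \pi^{-1}(T)$ are mutually inverse bijections between the
$G$-invariant subsets of $X$ and the $R$-invariant subsets of $S$. They match
orbits with orbits. Both are given by taking preimages under a morphism, so both
preserve intersections, open sets and closed sets. Hence $p$ inherits the
topological properties of a good quotient from $S^{ss} \to \Proj C$, and is a
good quotient.

An element $r \in R$ fixes $\pi(x)$ if and only if $rx \in Ux$, so
$\Stab_G(x)/\Stab_U(x) \cong \Stab_R(\pi(x))$. Together with the above
bijections, this gives $X^s = \pi^{-1}(S^s)$. Thus $X^s$ is the preimage of an
open subset of $\Proj C$, over which the fibres of $p$ are single orbits. This
proves (i) and the first sentence of (iv).

\smallskip\noindent\emph{Limits.}
Fix $x \in X$ and write $y := \pi(x) = ux$ with $u \in U$. Suppose that
$\lambda$ is a 1-PS of $G$ for which $x_0 = \lim_{t \to 0} \lambda(t)x$ exists.
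Then $\mu := \varphi \circ \lambda$ is non-trivial, as $U$ is unipotent, and
$\lim_{t \to 0} \mu(t) y = \pi(x_0)$ by \eqref{eq pi}. Conversely, suppose that
$\mu$ is a 1-PS of $R$ for which $y_0 = \lim_{t \to 0} \mu(t)y$ exists in $S$.
Then $\lambda := u^{-1}\mu u$ satisfies $\varphi \circ \lambda = \mu$, and since
$S$ is an $R$-invariant subscheme of $X$,
\[ \lim_{t \to 0} \lambda(t)x = \lim_{t \to 0} u^{-1}\mu(t) y = u^{-1}y_0 . \]
In both directions $\langle \rho,\lambda\rangle = \langle \rho,\mu\rangle$, and
$\pi$ sends the limit in $X$ to the limit in $S$. As $X^{ss}$, $X^s$ and $Gx$
are the preimages under $\pi$ of $S^{ss}$, $S^s$ and $Ry$, parts (b) and (c) of
Theorem \ref{thm King} give (ii) and the second sentence of (iv).
\end{proof}

\subsection{Internally graded actions}\label{subsec internal}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop reduction}, only (iii) remains. The grading $\Gm$ is a
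subgroup of $G$, so every $G$-invariant function has degree zero. Since $G$ acts
on $\cA_0 = \cO_Z$ through $R$, we obtain
\[ \cC_0 = (h_*\cO_{X'})^G = (q_*\cO_{Z'})^R = \cO_W. \]
As $\cC$ is finitely generated and $W$ is quasi-compact, some Veronese
subalgebra of $\cC$ is generated over $\cC_0$ by a finitely generated module in
degree one. Hence $\rProj_W \cC$ is projective over $\rSpec_W \cC_0 = W$.
\end{proof}

\subsection{Externally graded actions}\label{subsec external}

\begin{proof}[Proof of Theorem \ref{thm external}]
The first paragraph of the theorem follows from Proposition
\ref{prop reduction} and the Veronese argument just given.

The actions of $\widetilde G = U \rtimes (R \times \Gm)$ on $X$ and on
$\widetilde X$ are internally graded. They have the same locus $Z^\circ$, as $U$
acts trivially on $\Aff^1$, so Theorem \ref{thm main} applies to both. Let $v$
be the coordinate on $\Aff^1$, and let $\cC_{n,d}$ be the part of $\cC_n$ of
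degree $d$ for the grading $\Gm$. The algebras of
$\widetilde\rho$-semi-invariants on $\widetilde X$ and on $X$ are respectively
\[ \widetilde\cC = \bigoplus_{n \geq 0}\ \bigoplus_{d \leq mn}
   \cC_{n,d}\, v^{mn-d}
   \qquad \text{and} \qquad \bigoplus_{n \geq 0} \cC_{n,mn}. \]
Setting $v=0$ maps the first onto the second, so
$X \gitq^f_{q,\widetilde\rho}\, \widetilde G$ is a closed subscheme of
$\rProj_W \widetilde\cC$. Over an affine open subset of $W$, its complement is
the union of the sets $D_+(\sigma v^{mn-d})$ for sections $\sigma$ of
$\cC_{n,d}$ with $d < mn$.

Setting $v=1$ identifies $\widetilde\cC$ with the subalgebra
$\bigoplus_{d \leq mn} \cC_{n,d}$ of $\cC$. If $\sigma$ is as above and $\tau$
is any section of $\cC$, then $\tau\sigma^N$ lies in this subalgebra for
$N \gg 0$. The inclusion therefore induces isomorphisms
$D_+(\sigma) \cong D_+(\sigma v^{mn-d})$. Finally, over each member of a finite
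affine cover of $W$, choose finitely many bihomogeneous generators of the ideal
$\bigoplus_{n>0}\cC_n$, and take $m>0$ so large that all of them satisfy
$d < mn$. Then the sets $D_+(\sigma)$ cover $\rProj_W \cC$, which thus maps
isomorphically onto the complement of
$X \gitq^f_{q,\widetilde\rho}\, \widetilde G$.
\end{proof}

\end{document}
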